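\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}

\title{Between the random energy model and the branching random walk:\\ universality of the Poisson limit and a sharp criterion for the centring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
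\maketitle

\begin{abstract}
We consider the model of Kistler--Schmidt and Belloum, a branching random walk with $k_n$ generations, each made of $b_n$ steps of a Galton--Watson process $Z$ and $b_n$ steps of a random walk. We prove that the extremal process has no decoration in the limit whenever $b_n\to\infty$, however slowly and whatever $k_n$ is. We assume only that the offspring mean is finite and larger than $1$, and that the critical parameter exists. Lattice steps and steps with infinite tilted variance are allowed. When the tilted variance and $\E(Z_1\log_+Z_1)$ are finite, we also prove that the usual logarithmic centring is correct up to $o(1)$ if and only if
$b_n^{-1}\E\big(Z_1\min(\log_+ Z_1,b_n)\min(\log_+^2Z_1,k_nb_n)\big)\to0$.
\end{abstract}

\section{Introduction}
In Derrida's random energy model (REM) \cite{D81}, the energies of $2^N$ configurations are independent centred Gaussian variables of variance $N$. With $\beta_c=\sqrt{2\log2}$, the largest ones lie near $\beta_cN-\frac1{2\beta_c}\log N$, and in the limit they form a Poisson point process with exponential intensity. The generalized model (GREM) \cite{D85} introduces correlations by adding independent variables along the branches of a tree with a fixed number of levels.

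A tree with $N$ levels gives a branching random walk. The coefficient $\frac12$ of the logarithm then becomes $\frac32$, and the recentred maximum converges in law (A\"id\'ekon \cite{A13}). The limiting extremal process is \emph{decorated}: each Poisson atom is replaced by a cluster of close relatives (Madaule \cite{M17}).

Kistler and Schmidt \cite{KS15} considered the Gaussian model with $N^\alpha$ levels, $0\le\alpha<1$. They found the coefficient $\frac{1+2\alpha}2$ and a limit without decoration. Belloum \cite{B21} extended their model to $k_n$ levels of length $b_n=\lfloor n/k_n\rfloor$, with general reproduction and displacement laws. His theorem gives a Poisson limit for Gaussian steps when $b_n\to\infty$, and for steps satisfying Cram\'er's condition when $b_n/(\log n)^2\to\infty$. It requires an offspring law with finite variance and no mass at $0$, and an exponential moment of the steps beyond the critical parameter.

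In this article we remove all these restrictions. Two questions have to be separated. The first is the shape of the limit, which we show to be always Poissonian. The second is the position of the maximum. It turns out to be sensitive to the tail of the offspring law, and we find the exact condition under which the formula of \cite{KS15,B21} holds.

\section{Notation and main results}
Let $(Z_j)_{j\ge0}$ be a Galton--Watson process with $Z_0=1$ and mean $m=\E(Z_1)\in(1,\infty)$. Extinction is allowed. By the Seneta--Heyde theorem \cite{S68,H70}, there are constants $\rho_j>0$ with $\rho_{j+1}/\rho_j\to1$ such that
\begin{equation}\label{SH}
\frac{Z_j}{\rho_jm^j}\longrightarrow Z_\infty<\infty\quad\text{a.s.},
\end{equation}
and $\{Z_\infty>0\}$ is a.s.\ the survival event. Put $L=\log_+Z_1$. When $\E(Z_1L)<\infty$ we take $\rho_j=1$, as the Kesten--Stigum theorem \cite{KSt} permits.

Let $(Y_j)_{j\geq 0}$ be a real random walk started at $0$. Let $(k_n)$ and $(b_n)$ be any sequences of positive integers with
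\[ b_n\to\infty. \]
The $n$th model starts from one particle at the origin. Independently of the others, each particle has a number of children distributed as $Z_{b_n}$, and their displacements from their parent are independent copies of $Y_{b_n}$. The number of children of the root is $Z_{b_n}$ itself. We write $\cH_j$ for the $j$th generation, $S_u$ for the position of the particle $u$, and $u_i$ for its ancestor in generation $i$. Set $M_n=\max_{u\in\cH_{k_n}}S_u$, with $\max\emptyset=-\infty$.

Let $\Lambda(t)=\log\E(e^{tY_1})$. Our standing assumption is the existence of the critical parameter: there is $\theta>0$ such that
\begin{equation}\label{A}
\E\big((1+|Y_1|)e^{\theta Y_1}\big)<\infty\quad\text{and}\quad \theta v-\Lambda(\theta)=\log m,\qquad\text{where } v=\E\big(Y_1e^{\theta Y_1-\Lambda(\theta)}\big).
\end{equation}
Since $m>1$, this forces $Y_1$ to be non-constant. The tilted variance is
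\[\sigma^2=\E\big((Y_1-v)^2e^{\theta Y_1-\Lambda(\theta)}\big)\in(0,\infty].\]
We call $Y_1$ \emph{lattice} if $Y_1\in y_0+h\Z$ a.s.\ for some $y_0\in\R$ and $h>0$. We then take $h$ maximal, and let $\lambda_n$ be $h$ times the counting measure of $k_nb_ny_0+h\Z$. In the non-lattice case $\lambda_n$ is Lebesgue measure. Finally, $\mathcal C$ denotes the set of bounded continuous functions $\phi:\R\to[0,\infty)$ that vanish near $-\infty$.

\begin{theorem}\label{T1}
Assume \eqref{A}. There is a deterministic sequence $m_n^*=k_nb_n(v+o(1))$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\phi\in\mathcal C$, almost surely,
\[
\E\Big(e^{-\sum_{u\in\cH_{k_n}}\phi(S_u-m_n^*)}\,\Big|\,Z_{b_n}\Big)-\exp\Big(-Z_\infty\int\big(1-e^{-\phi(y-m_n^*)}\big)e^{-\theta(y-m_n^*)}\lambda_n(dy)\Big)\longrightarrow0 .
\]
\item For every $x\in\R$,
\[
\P(M_n<m_n^*+x)-\E\exp\Big(-Z_\infty\int_{[m_n^*+x,\infty)}e^{-\theta(y-m_n^*)}\lambda_n(dy)\Big)\longrightarrow0 .
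\]
\item For every $x\in\R$, with probability tending to $1$, the particles $u\in\cH_{k_n}$ with $S_u\ge m_n^*+x$ have distinct ancestors in the first generation.
\end{enumerate}
In particular, if $Y_1$ is non-lattice, $\sum_{u\in\cH_{k_n}}\delta_{S_u-m_n^*}$ converges in law to a Poisson point process with random intensity $Z_\infty e^{-\theta x}dx$.
\end{theorem}

When $\sigma^2<\infty$, we compare $m_n^*$ with the centring $m_n$ of \cite{KS15,B21}. Define $\Delta_n$ by
\[
m_n=k_nb_nv-\frac3{2\theta}\log(k_nb_n)+\frac{\log b_n}\theta,\qquad m_n^*=m_n-\frac{\log(2\pi\sigma^2)}{2\theta}-\Delta_n,
\]
and set
\begin{equation}\label{delta}
\delta_n=\frac1{b_n}\E\Big(Z_1\,(L\wedge b_n)\,(L^2\wedge k_nb_n)\Big).
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{A}, $\sigma^2<\infty$ and $\E(Z_1L)<\infty$. Then $\liminf\Delta_n\ge0$, and
\[
\Delta_n\to0\iff\delta_n\to0,\qquad\qquad \sup_n\Delta_n<\infty\iff\sup_n\delta_n<\infty .
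\]
Consequently $M_n-m_n$, conditioned on $\cH_{k_n}\ne\emptyset$, is tight if and only if $(\delta_n)$ is bounded. If $Y_1$ is non-lattice, then $\sum_{u\in\cH_{k_n}}\delta_{S_u-m_n}$ converges in law to a Poisson point process with intensity $\frac{Z_\infty}{\sqrt{2\pi\sigma^2}}e^{-\theta x}dx$ if and only if $\delta_n\to0$.
\end{theorem}

\begin{corollary}\label{Cor}
Under the assumptions of Theorem \ref{T2}:
\begin{enumerate}[(i)]
\item $\Delta_n\to0$ for every choice of $(k_n)$ and $b_n\to\infty$ if and only if $\E(Z_1L^2)<\infty$.
\item If $k_n\asymp n^\alpha$ and $b_n\asymp n^{1-\alpha}$ with $0\le\alpha<1$, then $\Delta_n\to0$ as soon as $\E(Z_1L^p)<\infty$, where $p=\min(1+2\alpha,2)$. For $0<\alpha<1$, no smaller exponent suffices.
\end{enumerate}
\end{corollary}

\begin{remark}
If $b_n=\lfloor n/k_n\rfloor\to\infty$, then $\log(k_nb_n)=\log n+o(1)$. Hence Theorem \ref{T2} and Corollary \ref{Cor} contain the main theorems of \cite{KS15} and \cite{B21}. The moment $\E(Z_1L^2)$ is familiar for the ordinary branching random walk: see \cite{A13}, and Chen's criterion for the derivative martingale \cite{C15}. An extra delay of the front also occurs for Fisher--KPP equations with a log-singular nonlinearity \cite{BH}. Condition \eqref{delta} measures how much of this effect remains when the levels are long. Outside the case $\Delta_n\to0$ of Theorem \ref{T2}, we describe $m_n^*$ through a quantile, see \eqref{xn} and \eqref{mstar}, and we claim no closed formula for it.
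\end{remark}

From now on $k=k_n$ and $b=b_n$, and estimates are meant for large $n$. The positive constants $C,c$ do not depend on $n$ and may vary between occurrences. We write $f\asymp g$ for $cg\le f\le Cg$.

Section \ref{S3} sets up a recursion for the law of the maximum and collects the random walk estimates. Section \ref{S4} proves Theorem \ref{T1}, using neither a barrier nor a local limit theorem. Section \ref{S5} proves Theorem \ref{T2} and its corollary.

\section{Many-to-one formula and random walk estimates}\label{S3}
\subsection{Many-to-one formula}
For $u\in\cH_j$ put $V_u=\theta(jbv-S_u)$, so that the extremal particles are those with small $V_u$. The displacement of $u$ is a sum of $b$ copies of $Y_1$. Applying $y\mapsto\theta(v-y)$ to each of them gives a vector $\omega_u\in\R^b$, the \emph{block} of $u$. Its coordinates add up to $V_u-V_{u_{j-1}}$.

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d., with $\E f(\xi)=\E\big(e^{\theta Y_1-\Lambda(\theta)}f(\theta(v-Y_1))\big)$. By \eqref{A},
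\[\E(\xi)=0,\qquad\E(e^\xi)=m,\qquad \E(\xi^2)=\theta^2\sigma^2.\]
Write $\omega=(\xi_1,\dots,\xi_b)$, $T_j=\xi_1+\dots+\xi_{jb}$ and $T=T_1$. Then $m^b\E f(\omega_u)=\E(e^Tf(\omega))$. By independence we get the classical many-to-one formula: for measurable $f\ge0$,
\begin{equation}\label{mto}
\E\sum_{u\in\cH_j}f(V_{u_1},\dots,V_{u_j})=\E\big(e^{T_j}f(T_1,\dots,T_j)\big).
\end{equation}

We shall mostly use a nonlinear version of this formula. Studying the maximum around a quantile through such a recursion follows Bramson and Zeitouni \cite{BZ}. Set
\[G(t)=1-\E\big((1-tm^{-b})^{Z_b}\big)\quad(0\le t\le m^b),\qquad G(t)=G(m^b)\quad(t>m^b),\qquad g=G(1).\]
The function $G$ is concave and non-decreasing, with $G(0)=0$ and $G'(0)=1$. By \eqref{SH}, $g\ge1-\E (e^{-Z_b/m^b})\ge c\min(1,\rho_b)$. Therefore
\begin{equation}\label{G}
g\min(t,1)\le G(t)\le\min(t,1),\qquad g=e^{o(b)},\qquad\rho_b=e^{o(b)}.
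\end{equation}
Let $\mathcal F$ be the set of non-decreasing functions $\R\to[0,1]$. For a Borel set $A\subset\R^b$ and a bounded non-decreasing $F\ge0$, define
\[
\cL_AF(x)=\E\big(e^T\ind_A(\omega)F(x-T)\big),\qquad\cQ_AF(x)=G(\cL_AF(x)).
\]
We drop the index when $A=\R^b$. Note that $\cQ_AF\in\mathcal F$. With $F_0=\ind_{[0,\infty)}$, conditioning on the first generation gives, by induction,
\begin{equation}\label{rec}
\P\big(\exists u\in\cH_j:\ V_u\le x,\ \omega_{u_i}\in A_i\text{ for }1\le i\le j\big)=\cQ_{A_1}\cdots\cQ_{A_j}F_0(x).
\end{equation}
We call \emph{family} a given child of the root together with its descendants. Replacing $\cQ_{A_1}$ by $m^{-b}\cL_{A_1}$ in \eqref{rec} gives the probability that a family contains such a particle. Replacing $F_0$ by $tF_0$ amounts to keeping each particle of $\cH_j$ independently with probability $t$. We write
\[F_j=\cQ^jF_0,\qquad U_j=\cL F_{j-1},\qquad\text{so that }F_j=G(U_j)\text{ and }F_j(x)\le U_j(x)\le e^x.\]
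Since $G$ is subadditive and $G(\alpha t)\le\alpha G(t)$ for $\alpha\ge1$, we have, for finitely many $\alpha_i\ge1$ and $z_i\in\R$,
\begin{equation}\label{sub}
F\le\sum_i\alpha_iF^{(i)}(\cdot+z_i)\quad\Longrightarrow\quad\cQ_AF\le\sum_i\alpha_i\cQ_AF^{(i)}(\cdot+z_i).
\end{equation}

\subsection{Random walk estimates}
\subsubsection{Centred steps}
Here we assume only \eqref{A}. The function $\psi(s)=\log\E(e^{s\xi})$ is finite and non-negative on $[0,1]$. It satisfies $\psi'>0$ on $(0,1)$ and $\psi'(0+)=0$.

\begin{lemma}\label{growth}
For every $\varepsilon>0$ there is $\eta>0$ such that, for large $b$, we have $\cL F(x+\varepsilon b)\ge e^{\eta b}F(x)$ for all $F\in\mathcal F$ and $x\in\R$.
\end{lemma}
\begin{proof}
Choose $s\in(0,1)$ with $\psi'(s)<\varepsilon$. Under the law tilted by $e^{sT-b\psi(s)}$, the event $\{b\psi'(s)/2\le T\le\varepsilon b\}$ has probability tending to $1$. Hence $\E(e^T;T\le\varepsilon b)\ge\frac12e^{(1-s)\psi'(s)b/2}$. We conclude since $F$ is non-decreasing.
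\end{proof}

For a Borel set $B\subset\R$, let $N_B(\omega)$ be the number of coordinates of $\omega$ in $B$. An \emph{atypical set} is a set of the form
\[A(B,\eta)=\{\omega\in\R^b:\ |N_B(\omega)-b\,\P(\xi\in B)|>\eta b\},\]
where $B$ and $\eta>0$ do not depend on $n$. The next lemma says that, outside such sets, a translation by $d$ acts like multiplication by $e^d$. The idea of changing one step and counting frequencies comes from the ratio limit theorem of Chung and Erd\H os \cite{CE}; see also \cite{St66}.

\begin{lemma}\label{shift}
Let $y,y'$ be in the support of $\xi$, let $d=y'-y$, and let $0<\varepsilon<\frac12$. There are atypical sets $A,A'$ and $C\ge1$ such that, for all $F\in\mathcal F$ and $x\in\R$,
\[e^d\cL F(x)\le e^{5\varepsilon}\cL F(x+d+2\varepsilon)+C\cL_AF(x)+C\cL_{A'}F(x+d+2\varepsilon).\]
\end{lemma}
\begin{proof}
Let $B=(y-\varepsilon,y+\varepsilon)$, $p=\P(\xi\in B)>0$ and $A=A(B,\varepsilon p)$. Define $B',p',A'$ likewise from $y'$. Put $x'=x+d+2\varepsilon$, $T^-=T-\xi_b$ and $K=\E\big(e^{T^-}F(x-y+\varepsilon-T^-)\big)$. By exchangeability and monotonicity,
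\[(1-\varepsilon)\big(\cL F(x)-\cL_AF(x)\big)\le\E\Big(e^TF(x-T)\frac{N_B(\omega)}{bp}\Big)=\E\big(e^TF(x-T)\,\big|\,\xi_b\in B\big)\le e^{y+\varepsilon}K.\]
In the same way,
\[e^{y'-\varepsilon}K\le\E\Big(e^TF(x'-T)\frac{N_{B'}(\omega)}{bp'}\Big)\le(1+\varepsilon)\cL F(x')+\frac1{p'}\cL_{A'}F(x').\]
Combine the two bounds and use $e^{2\varepsilon}(1+\varepsilon)/(1-\varepsilon)\le e^{5\varepsilon}$.
\end{proof}

To control the error terms, we compare one atypical block with two unconstrained blocks.

\begin{lemma}\label{mix}
For every atypical set $A$ there is $c>0$ such that, for large $b$, we have $\cL_AF(x)\le\cL^2F(x-cb)$ for all $F\in\mathcal F$ and $x\in\R$.
\end{lemma}
\begin{proof}
Let $A=A(B,\eta)$, and let $\omega'$ be an independent copy of $\omega$, with sum $T'$. Choose $0<t<\min(1,\eta/2)$ so small that $c=\frac t2\E(|\xi|;\xi<0)>0$ satisfies $3c+t<\eta^2/8$. Consider the event
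\[D=\{\omega'\notin A(B,\eta/2),\ -3cb\le T'\le-cb\}.\]
Reweight the law of each coordinate of $\omega'$ by the density $1+t(\ind_{\{\xi<0\}}-\P(\xi<0))\le e^t$. The mean becomes $-2c$, and the probability of $B$ changes by at most $t$. By the law of large numbers, the reweighted probability of $D$ tends to $1$. Thus $\P(D)\ge\frac12e^{-tb}$.

The event $\{\omega\in A\}\cap D$ is contained in $D'=\{|N_B(\omega)-N_B(\omega')|>\eta b/2\}$. Given the unordered collection of the $2b$ coordinates, $T+T'$ is fixed and $\omega$ is a sample of size $b$ drawn without replacement. On $D'$, the count $N_B(\omega)$ differs from its conditional mean by more than $\eta b/4$. By Hoeffding's inequality \cite{Ho}, this has conditional probability at most $2e^{-\eta^2b/8}$. Therefore
\[2e^{-\eta^2b/8}\cL^2F(x-cb)\ge\E\big(e^{T+T'}F(x-cb-T-T');D'\big)\ge e^{-3cb}\,\P(D)\,\cL_AF(x),\]
and the choice of $t$ gives the result.
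\end{proof}

\subsubsection{Steps with finite variance}
The estimates of this part assume $\sigma^2<\infty$ and are used only in Section \ref{S5}. We recall the local limit theorem of Gnedenko and Stone \cite{GK,St65}. As $jb\to\infty$, uniformly in $x\in\R$,
\begin{equation}\label{llt}
\sqrt{2\pi\theta^2\sigma^2jb}\;\P\big(T_j\in(x,x+r]\big)=r\,e^{-x^2/(2\theta^2\sigma^2jb)}+o(1).
\end{equation}
Here $r>0$ is any fixed number in the non-lattice case, and $r=\theta h$ in the lattice case. In particular,
\begin{equation}\label{conc}
\sup_x\P(T_j\in[x,x+1])\le C/\sqrt{jb}\qquad(j\ge1).
\end{equation}
The next two lemmas are standard for a fixed random walk, but we need constants that are uniform in $b$. The first proof combines optional stopping with positive correlations, in the spirit of \cite{DSW}. The second is the splitting into three parts used in \cite{AS}.

\begin{lemma}\label{ballot}
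For all $y\ge0$ and $l\ge1$,
\[\P\big(T_i\ge-y-\sqrt b\,i^{1/4},\ i\le l\big)\le C\frac{1+y/\sqrt b}{\sqrt l},\qquad\E\big(T_l^2;\ T_i\ge-\sqrt b\,i^{1/4},\ i\le l\big)\le Cb\sqrt l.\]
The same bounds hold for the walk $(-T_i)$.
\end{lemma}
\begin{proof}
Put $X_i=T_i/\sqrt b$, $r=y/\sqrt b$ and $\tau=\inf\{i:X_i<-r-i^{1/4}\}$. By the central limit theorem, $\P(X_1\le-1)\ge c$ and $\E(X_l)_+\ge c\sqrt l$ for all $l\ge1$. Let $h_-$ be the modulus of the first strict descending ladder height of $X$, and $h_+$ its first weak ascending ladder height. The Wiener--Hopf factorization gives $\E(h_-)\E(h_+)=\frac12\E(X_1^2)$, see \cite[Chapter XVIII]{F}. Since $h_+\ge(X_1)_+$, we obtain $\E(h_-)\le C$. Also $\E(h_-\wedge1)\ge c$.

Let $0=t_0<t_1<\cdots$ be the strict descending ladder epochs, and $N=\min\{j:t_j\ge\tau\wedge l\}\le l$. We have $-X_{t_{N-1}}\le r+(\tau\wedge l)^{1/4}$. Wald's identity for the ladder heights truncated at $1$ therefore gives $c\,\E (N)\le1+r+\E\big((\tau\wedge l)^{1/4}\big)$. Since the boundary decreases, $\tau=t_N$ on $\{\tau\le l\}$. By optional stopping and Wald's identity,
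\[\E(X_l;\tau>l)=\E(-X_\tau;\tau\le l)\le\E(-X_{t_N})=\E(N)\E(h_-).\]
On $\{\tau>l\}$ we have $(X_l)_+\le X_l+r+(\tau\wedge l)^{1/4}$. Both $(X_l)_+$ and $\ind_{\{\tau>l\}}$ are non-decreasing functions of the independent increments, so they are positively correlated by Harris' inequality. It follows that
\[\sqrt l\,\P(\tau>l)\le C\,\E\big((X_l)_+;\tau>l\big)\le C_0\Big(1+r+\E\big((\tau\wedge l)^{1/4}\big)\Big).\]
The right side increases with $l$, so it also bounds $P_l=\max_{i\le l}\sqrt i\,\P(\tau>i)$. For any $i_0\ge1$,
\[\E\big((\tau\wedge l)^{1/4}\big)\le i_0^{1/4}+\sum_{i_0\le i<l}i^{-3/4}\P(\tau>i)\le i_0^{1/4}+P_l\sum_{i\ge i_0}i^{-5/4}.\]
Choosing $i_0$ with $C_0\sum_{i\ge i_0}i^{-5/4}\le\frac12$ gives $P_l\le C(1+r)$, which is the first bound. For the second, take $r=0$ and note that $\E(X_l^2;\tau>l)\le\E(X_{\tau\wedge l}^2)=\theta^2\sigma^2\E(\tau\wedge l)\le C\sqrt l$. The proof applies equally to $(-T_i)$.
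\end{proof}

\begin{lemma}\label{bridge}
Let $l\ge1$, and let $f_0=0,f_1,\dots,f_l$ satisfy $|f_i-f_j|\le\sqrt b\,|i-j|^{1/4}$. For all $y,z\in\R$,
\[\P\big(y+T_i\ge f_i\text{ for }0<i<l,\ \ y+T_l-f_l\in[z,z+1]\big)\le C\frac{(1+|y|/\sqrt b)(1+|z|/\sqrt b)}{l^{3/2}\sqrt b}.\]
\end{lemma}
\begin{proof}
For $l\le2$ use \eqref{conc}. Otherwise, for $i\le\lfloor l/3\rfloor$, the event implies
\[T_i\ge-|y|-\sqrt b\,i^{1/4}\qquad\text{and}\qquad T_{l-i}-T_l\ge-|z|-1-\sqrt b\,i^{1/4}.\]
These constraints concern the first and the last $\lfloor l/3\rfloor$ increments respectively, and Lemma \ref{ballot} applies to each. Given those increments, the condition on $T_l$ has probability at most $C/\sqrt{lb}$ by \eqref{conc}.
\end{proof}

\section{The extremal process}\label{S4}
In this section we assume only \eqref{A}. The function $m^{-b}U_k$ is the possibly defective distribution function of the smallest $V_u$, $u\in\cH_k$, in one family. Its total mass is at least the survival probability of $Z$, while $\rho_bm^b\to\infty$. For large $n$ we may therefore define
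\begin{equation}\label{xn}
x_n=\min\{x:\rho_bU_k(x)\ge1\},\qquad\Phi_n(x)=\rho_bU_k(x_n+x).
\end{equation}
The proof of Theorem \ref{T1} has three steps.
\begin{itemize}
\item By deleting two generations, we show that generation $k+1$ is very unlikely to go below $x_n-cb$.
\item An atypical block can be traded for two unconstrained blocks with a gain of order $b$. By the first step, extremal particles therefore have typical blocks.
\item We apply Lemma \ref{shift} to the first block, which gives the exponential intensity, and to the last block, which rules out the decoration.
\end{itemize}

\begin{lemma}\label{delete}
We have $x_n=o(kb)$. Moreover, for every $c>0$ there is $c'>0$ such that $F_{k+1}(x_n-cb)\le e^{-c'b}$ for large $n$.
\end{lemma}
\begin{proof}
Since $U_k(x)\le e^x$, we have $x_n\ge-\log\rho_b=o(b)$. Let $\varepsilon>0$, and take $\eta$ from Lemma \ref{growth}. If $F_j(\varepsilon jb)\ge g$, then
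\[U_{j+1}(\varepsilon(j+1)b)\ge e^{\eta b}g\ge\max(1,1/\rho_b),\]
and hence $F_{j+1}(\varepsilon(j+1)b)\ge g$. By induction, $x_n\le\varepsilon kb$. This proves the first claim.

Now take $\varepsilon=c/2$, the corresponding $\eta$, and $\delta=\min(c/8,\eta/4)$. Put $l=k+1$ and $y=x_n-cb$. Call a block \emph{small} if its sum lies in $[-\delta b,\delta b]$. Call $u\in\cH_l$ \emph{good} if at least $3l/4$ of the blocks $\omega_{u_1},\dots,\omega_{u_l}$ are small.

We first discard the particles that are not good. We have $F_l(-\delta lb/8)\le e^{-\delta lb/8}$. If $u$ is not good and $V_u>-\delta lb/8$, the positive parts of its block sums add up to at least $\delta lb/16$. Choose $s\in(0,1)$ with $\psi(s)\le s\delta/32$. Since $\E(e^{sT_+})\le2e^{b\psi(s)}$, formula \eqref{mto} bounds the expected number of such particles with $V_u\le y$ by
\[e^{x_n}e^{-s\delta lb/16}\big(2e^{b\psi(s)}\big)^l\le e^{x_n}\big(2e^{-s\delta b/32}\big)^l.\]
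As $x_n=o(lb)$, the probability that some particle with $V_u\le y$ is not good is at most $e^{-c_1b}$, for some $c_1>0$.

For $1\le i<j\le l$, let $p_{ij}$ be the probability that some $u\in\cH_l$ with $V_u\le y$ has small blocks in generations $i$ and $j$. If $A$ is the set of small blocks, then $\cQ_AF\le e^{\delta b}F(\cdot+\delta b)$ for every $F\in\mathcal F$. By \eqref{rec} and \eqref{sub},
\[p_{ij}\le e^{2\delta b}F_{k-1}(y+2\delta b).\]
A good particle has $r\ge\max(2,3l/4)$ small blocks, and $r(r-1)\ge r^2/2\ge l(l-1)/4$. So if a good particle with $V_u\le y$ exists, at least a quarter of the events defining the $p_{ij}$ occur. Averaging over the pairs,
\[F_{k+1}(y)\le4e^{2\delta b}F_{k-1}(y+2\delta b)+e^{-c_1b}.\]
Finally $y+2\delta b+\varepsilon b<x_n$, so Lemma \ref{growth} and \eqref{xn} give
\[F_{k-1}(y+2\delta b)\le e^{-\eta b}U_k(y+2\delta b+\varepsilon b)\le e^{-\eta b}/\rho_b.\]
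We conclude using $2\delta\le\eta/2$ and \eqref{G}.
\end{proof}

\begin{proposition}\label{typical}
For every atypical set $A$ and every $x\in\R$,
\[\max_{1\le i\le k}\ \rho_bm^b\,\P\big(\text{a given family contains }u\in\cH_k\text{ with }V_u\le x_n+x\text{ and }\omega_{u_i}\in A\big)\longrightarrow0.\]
\end{proposition}
\begin{proof}
We first show that, for fixed $\varepsilon>0$ and large $b$,
\begin{equation}\label{two}
\min\big(1,\cL^2F(y)\big)\le2g^{-2}\cQ^2F(y+\varepsilon b)\qquad(F\in\mathcal F,\ y\in\R).
\end{equation}
If $\cL F(y)\ge1$, then $\cQ F(y)\ge g$. Lemma \ref{growth} gives $\cL\cQ F(y+\varepsilon b)\ge g$, hence $\cQ^2F(y+\varepsilon b)\ge g^2$ and \eqref{two} holds.

If $\cL F(y)<1$, set $K(z)=\E\big(e^TF(y-z-T);T\le z\big)\le\cL F(y-z)$. We have $K(z)\le1$ for every $z$. For $z\le0$ this is because $e^T\le1$ on $\{T\le z\}$, and for $z>0$ it follows by monotonicity. Thus $\cQ F(y-z)\ge gK(z)$ by \eqref{G}. With $T'$ an independent copy of $T$, symmetry gives
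\[\cL\cQ F(y)\ge g\,\E\big(e^{T+T'}F(y-T-T');T\le T'\big)\ge\tfrac g2\cL^2F(y).\]
One more use of \eqref{G} proves \eqref{two}.

By Lemma \ref{mix} and \eqref{two}, there is $c>0$ such that $\cQ_AF\le2g^{-2}\cQ^2F(\cdot-cb)$ for all $F\in\mathcal F$. Let $t_i$ be $m^b$ times the probability in the statement. By \eqref{rec} and \eqref{sub},
\[g\min(t_i,1)\le G(t_i)=\cQ^{i-1}\cQ_AF_{k-i}(x_n+x)\le2g^{-2}F_{k+1}(x_n+x-cb).\]
By Lemma \ref{delete} and \eqref{G}, $\rho_bt_i$ is exponentially small in $b$, uniformly in $i$.
\end{proof}

Define $\zeta(x)=e^x$ in the non-lattice case, and $\zeta(x)=\exp\big(\theta h\lfloor x/(\theta h)\rfloor\big)$ in the lattice case. Let $\mathcal D$ be the set of differences of two points of the support of $\xi$. The group generated by $\mathcal D$ is dense in the first case and equals $\theta h\Z$ in the second. In both cases $\zeta$ is right-continuous and $\zeta(x+d)=e^d\zeta(x)$ for $d\in\mathcal D$.

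\begin{lemma}\label{expo}
We have $\Phi_n(0)\asymp1$, and $\Phi_n-\Phi_n(0)\zeta\to0$ uniformly on every half-line $(-\infty,K]$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{shift} to $F_{k-1}$ and Proposition \ref{typical} with $i=1$. For fixed $d\in\mathcal D$, $x\in\R$ and $\varepsilon\in(0,\frac12)$, we get
\[e^d\Phi_n(x)\le e^{5\varepsilon}\Phi_n(x+d+2\varepsilon)+o(1).\]
By Helly's theorem, every subsequence has a further subsequence along which $\Phi_n$ converges to a non-decreasing right-continuous $\Phi:\R\to[0,\infty]$ at its continuity points. Using the last display at a continuity point in $(x,x+\varepsilon)$ gives $e^d\Phi(x)\le e^{5\varepsilon}\Phi(x+d+3\varepsilon)$. Letting $\varepsilon\downarrow0$, we find $e^d\Phi(x)\le\Phi(x+d)$ for all $x$. Since $\mathcal D=-\mathcal D$, equality holds, and it extends to all $d$ in the group generated by $\mathcal D$. By \eqref{xn}, $\Phi\le1$ on $(-\infty,0)$ and $\Phi\ge1$ on $[0,\infty)$.

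In the non-lattice case this forces $\Phi(x)=e^x$. In the lattice case $x_n$ is a jump point of $U_k$, so all the $\Phi_n$ are constant on the intervals $[j\theta h,(j+1)\theta h)$. Then $\Phi=\Phi(0)\zeta$ with $1\le\Phi(0)\le e^{\theta h}$. In both cases the convergence holds everywhere and is locally uniform. It is uniform near $-\infty$ by monotonicity.
\end{proof}

Let $N_n(x)$ be the number of particles $u\in\cH_k$ in a given family such that $V_u\le x_n+x$. Thus $\rho_bm^b\,\P(N_n(x)\ge1)=\Phi_n(x)$.

\begin{lemma}\label{single}
For every $x\in\R$, we have $\rho_bm^b\,\P(N_n(x)\ge2)\to0$.
\end{lemma}
\begin{proof}
We may assume $k\ge2$, since $N_n(x)\le1$ when $k=1$. Fix $d\in\mathcal D$ with $d<0$, and set $t=e^d$ and $d'=d+2\varepsilon$. Apply Lemma \ref{shift} to $F_0$, and then apply $G$ to both sides:
\[\cQ(tF_0)\le e^{5\varepsilon}F_1(\cdot+d')+C\cQ_AF_0+C\cQ_{A'}F_0(\cdot+d').\]
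Now apply $\rho_b\cL\cQ^{k-2}$, using \eqref{sub}, and evaluate at $x_n+x$. The last two terms tend to $0$ by Proposition \ref{typical} with $i=k$. Hence
\[\rho_bm^b\,\E\big(1-(1-t)^{N_n(x)}\big)\le e^{5\varepsilon}\Phi_n(x+d')+o(1).\]
On the other hand, $1-(1-t)^N\ge t\ind_{\{N\ge1\}}+t(1-t)\ind_{\{N\ge2\}}$. By Lemma \ref{expo},
\[t(1-t)\rho_bm^b\,\P(N_n(x)\ge2)\le t\,\Phi_n(0)\big(e^{5\varepsilon}\zeta(x+2\varepsilon)-\zeta(x)\big)+o(1).\]
Let $n\to\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Set
\[I_n(z)=\int e^{\theta(kbv-y)}\ind_{\{\theta(kbv-y)\le z\}}\lambda_n(dy).\]
Then $I_n(z)\asymp e^z$ and $I_n(x_n+x)=I_n(x_n)\zeta(x)$. Define $x_n^*$ and $m_n^*$ by
\begin{equation}\label{mstar}
e^{x_n^*}=I_n(x_n)/\Phi_n(0),\qquad m_n^*=kbv-x_n^*/\theta .
\end{equation}
The difference $x_n^*-x_n$ is bounded, so $m_n^*=kb(v+o(1))$ by Lemma \ref{delete}. Lemma \ref{expo} now reads
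\begin{equation}\label{profile}
\sup_{z\le x_n^*+K}\big|\rho_bU_k(z)-e^{-x_n^*}I_n(z)\big|\longrightarrow0\qquad\text{for every }K.
\end{equation}
Let $M_n'$ be the largest position $S_u$, $u\in\cH_k$, in a given family. By \eqref{profile}, uniformly for $x$ bounded below,
\begin{equation}\label{tail}
\rho_bm^b\,\P(M_n'\ge m_n^*+x)=\int_{[m_n^*+x,\infty)}e^{-\theta(y-m_n^*)}\lambda_n(dy)+o(1).
\end{equation}
Given $Z_b$, there are $Z_b$ independent families, so \eqref{SH} and \eqref{tail} give (ii). Similarly, Lemma \ref{single} and a union bound conditional on $Z_b$ give (iii).

For (i), let $q_n=1-\E\exp\big(-\sum_u\phi(S_u-m_n^*)\big)$, the sum being over the particles of $\cH_k$ in one family. By Lemma \ref{single}, keeping only the highest particle changes $\rho_bm^bq_n$ by $o(1)$. Approximating $1-e^{-\phi}$ by step functions and using \eqref{tail}, we get
\[\rho_bm^bq_n=\int\big(1-e^{-\phi(y-m_n^*)}\big)e^{-\theta(y-m_n^*)}\lambda_n(dy)+o(1),\]
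and this quantity is bounded. The conditional expectation in (i) equals $(1-q_n)^{Z_b}$, so \eqref{SH} concludes the proof. The final assertion follows from the convergence of Laplace functionals.
\end{proof}

\section{The centring sequence}\label{S5}
We now work under the assumptions of Theorem \ref{T2}, so that $\rho_b=1$. Put
\[a=\log\big(k\sqrt{2\pi\sigma^2kb}\big),\qquad\text{so that}\quad\theta\Delta_n=x_n^*-a.\]
In view of \eqref{profile}, it suffices to estimate the single number $U_k(a)$. We use a discrete analogue of the Feynman--Kac representation employed by Bramson \cite{Br}.

Let $\gamma(t)=G(t)/t$, with $\gamma(0)=1$. This function is non-increasing and at most $1$. On the space $\Omega$ of paths $(T_1,\dots,T_k)$, define the measures
\[\nu(E)=\E\big(e^{T_k};\ T_k\le a,\ E\big),\qquad\mu(E)=\int_E\ \prod_{j=1}^{k-1}\gamma\big(U_{k-j}(a-T_j)\big)\,d\nu .\]
Iterating $U_{j+1}=\cL(\gamma(U_j)U_j)$ shows that $\mu(\Omega)=U_k(a)$. It also shows that, if $0<j<k$ and $E$ depends only on $T_1,\dots,T_j$,
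\begin{equation}\label{cut}
\mu(E)\le\E\big(e^{T_j}F_{k-j}(a-T_j);E\big)\le\E\Big(e^{T_j}\min\big(1,U_{k-j}(a-T_j)\big);E\Big).
\end{equation}
Since $a=o(\sqrt{kb})$, estimates \eqref{llt} and \eqref{conc} give
\begin{equation}\label{kappa}
\kappa_n:=\frac{\nu(\Omega)}k\sim\frac{I_n(a)}{k\sqrt{2\pi\sigma^2kb}}=e^{-a}I_n(a)\asymp1 .
\end{equation}

\subsection{Barriers}
For $0<j<k$ let $d_j=\min(j,k-j)$ and $w_j=2\log(bd_j)$, and let $w_0=w_k=0$. Define
\[f_j=\frac jka-w_j,\qquad H_j=T_j-f_j,\]
\[\Omega^-=\{H_j\ge0\text{ for }0<j<k\},\qquad\Omega^+=\{H_j>5w_j\text{ for }0<j<k\}\subset\Omega^-.\]
For large $b$ we have $\frac32\log k\le a\le\frac32\log(kb)$, and $\log(bx)/x$ decreases on $[1,\infty)$. Hence
\begin{equation}\label{chord}
0\le ja/k\le\tfrac32\log(bj)\qquad(1\le j\le k).
\end{equation}
It follows that $|f_i-f_j|\le4\log(b|i-j|)\le\sqrt b\,|i-j|^{1/4}$ for $i\ne j$. So Lemma \ref{bridge} applies to every portion of this barrier.

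For $0<j<k$ and $y\ge0$, let
\[\Psi_j(y)=\E\big(e^{T_k-T_j};\ H_i\ge0\text{ for }j<i<k,\ H_k\le0\ \big|\ H_j=y\big).\]
Splitting the range of $H_k$ into unit intervals and using $e^a\asymp k^{3/2}\sqrt b$, we obtain from Lemma \ref{bridge}
\begin{equation}\label{Psi}
\Psi_j(y)\le C\Big(\frac k{k-j}\Big)^{3/2}\Big(1+\frac y{\sqrt b}\Big)e^{-f_j-y}.
\end{equation}

\begin{lemma}\label{paths}
The following estimates hold.
\begin{enumerate}[(i)]
\item $\nu(\Omega^-,\,H_j\in[z,z+1])\le C(1+z/\sqrt b)^2\,d_j^{-3/2}\,b^{-1/2}$ for $0<j<k$ and $z\ge0$.
\item $\nu(\Omega^-,\,T_j>K\sqrt{jb})\le C/K$ for $0<j\le k/2$ and $K\ge1$.
\item $\nu(\Omega^-)=\kappa_n+o(1)$ and $\nu(\Omega^+)=\kappa_n+o(1)$.
\item $\mu(\Omega\setminus\Omega^-)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $E$ depends only on $T_1,\dots,T_j$, the Markov property and \eqref{Psi} give
\[\nu(\Omega^-\cap E)\le C\Big(\frac k{k-j}\Big)^{3/2}\E\Big(1+\frac{H_j}{\sqrt b};\ E,\ H_i\ge0\text{ for }0<i\le j\Big).\]
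Then (i) follows from Lemma \ref{bridge}. If $T_j>K\sqrt{jb}$ with $K\ge1$, we have $1+H_j/\sqrt b\le3T_j/\sqrt b\le3T_j^2/(Kb\sqrt j)$. So (ii) follows from the second bound of Lemma \ref{ballot}.

By (i),
\[\nu(\Omega^-\setminus\Omega^+)\le\frac C{\sqrt b}\sum_{d\ge1}\frac{\log^3(bd)}{d^{3/2}}\longrightarrow0 .\]
Next we use cyclic permutations, as Kistler and Schmidt \cite{KS15} do for the Gaussian bridge. The measure $\nu$ is invariant under the $k$ cyclic shifts of the increments. At most one shift of a path satisfies $T_j>jT_k/k$ for all $0<j<k$. At least one satisfies the weak inequalities, namely a shift starting at a minimum of $T_j-jT_k/k$. Paths in $\Omega^+$ with $T_k\le a$ satisfy the strict inequalities, so $\nu(\Omega^+)\le\kappa_n$. Paths that satisfy the weak inequalities and $T_k\ge a-\log b$ belong to $\Omega^-$. Hence, by \eqref{conc},
\[\nu(\Omega^-)\ge\frac1k\,\nu(T_k\ge a-\log b)\ge\kappa_n-C/b.\]
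This proves (iii).

For (iv), decompose according to the first $j$ with $H_j<0$. By \eqref{cut} and Lemma \ref{bridge},
\[\mu(\Omega\setminus\Omega^-)\le\sum_{0<j<k}\E\big(e^{T_j};\ H_i\ge0\text{ for }0<i<j,\ H_j<0\big)\le C\sum_{0<j<k}\frac{e^{f_j}}{j^{3/2}\sqrt b}.\]
For $j\le k/2$ we have $f_j\le0$ by \eqref{chord}. For $j>k/2$ we have $e^{f_j}\le e^a(bd_j)^{-2}$. The sum is thus $O(b^{-1/2})$.
\end{proof}

\subsection{The cost of large families}
For $z,r\ge0$ put
\[\chi(z)=-\log\gamma(e^{-z}),\qquad J(r)=\frac1b\int_0^rz\chi(z)\,dz .\]
The function $\chi$ depends on $b$. It is non-negative and non-increasing.

\begin{lemma}\label{chi}
We have $\chi\le\chi_\infty$ for a bounded function $\chi_\infty$, independent of $b$, that tends to $0$ at infinity. For each fixed $K>0$, we have $J(K\sqrt b)\to0$ and $J(K\sqrt{kb})\asymp\delta_n$.
\end{lemma}
\begin{proof}
Let $G_1(s)=1-\E\big((1-s)^{Z_1}\big)\le ms$. For $t\in(0,1]$, set $s_b=tm^{-b}$ and $s_{i-1}=G_1(s_i)$. Then $s_0=G(t)$, and
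\[\gamma(t)=\prod_{i=1}^b\frac{G_1(s_i)}{ms_i},\qquad gtm^{-i}\le s_i\le tm^{-i}.\]
Here $g\ge c$ because $\rho_b=1$. By concavity $G_1(s)/(ms)\ge G_1(1)/m>0$, so for $s\in(0,1]$,
\[-\log\frac{G_1(s)}{ms}\asymp1-\frac{G_1(s)}{ms}=\frac1m\E\sum_{i=0}^{Z_1-1}\big(1-(1-s)^i\big)\asymp\E\big(Z_1\min(1,sZ_1);Z_1\ge2\big).\]
Therefore
\[\chi(z)\asymp\E\Big(Z_1\sum_{i=1}^b\min\big(1,e^{L-z}m^{-i}\big);\ Z_1\ge2\Big).\]
When $L\ge\log2$, the inner sum is at most $C(L\wedge b)\min(1,e^{L-z})$, and it is at least $c(L\wedge b)$ if $z\le L/2$. We may thus take $\chi_\infty(z)=C\,\E\big(Z_1L\min(1,e^{L-z})\big)$, and $J(K\sqrt b)\to0$ follows. Integrating the two bounds against $z\,dz$ gives $bJ(r)\asymp\E\big(Z_1(L\wedge b)(L\wedge r)^2\big)$, which yields the last claim.
\end{proof}

\begin{proposition}\label{main}
There is $C>0$, and for each $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$, such that
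\[e^{-C\delta_n}-o(1)\le\frac{U_k(a)}{\kappa_n}\le\varepsilon+(1-\varepsilon)e^{-c_\varepsilon\delta_n}+o(1).\]
\end{proposition}
\begin{proof}
\textbf{Lower bound.} We keep only the paths in $\Omega^+$. Define $U^+_{k-1}(y)=\E(e^T;y+T\le a)$ and, for $0\le j<k-1$,
\[U_j^+(y)=\E\big(e^T\,G(U^+_{j+1}(y+T));\ y+T>f_{j+1}+5w_{j+1}\big).\]
Since $G$ is non-decreasing, $U_j^+(y)\le U_{k-j}(a-y)$. Unfolding the recursion,
\[U_k(a)\ge U_0^+(0)=\int_{\Omega^+}\prod_{j=1}^{k-1}\gamma\big(U_j^+(T_j)\big)\,d\nu .\]
Since $G(t)\le t$, we also have $U_j^+(T_j)\le\Psi_j(H_j)$ on $\Omega^+$. Moreover $(k/(k-j))^{3/2}e^{-f_j}\le Ce^{2w_j}$. This is clear for $j\le k/2$. For $j>k/2$ it follows from $k^{3/2}\le e^a$ and $a-f_j\le2w_j$, the latter by \eqref{chord}. On $\Omega^+$ we have $H_j>5w_j\ge10\log b$, so \eqref{Psi} gives
\[U_j^+(T_j)\le C(1+H_j)e^{2w_j-H_j}\le e^{-H_j/2}.\]
By Jensen's inequality,
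\begin{equation}\label{jensen}
U_k(a)\ge\nu(\Omega^+)\exp\Big(-\frac{\Sigma}{\nu(\Omega^+)}\Big),\qquad\text{where }\Sigma=\sum_{0<j<k}\int_{\Omega^+}\chi(H_j/2)\,d\nu .
\end{equation}
We split each integral according to whether $H_j>\sqrt{d_jb}$. By monotonicity of $\chi$ and Lemma \ref{paths}(i) and (iii), with $z$ ranging over the non-negative integers,
\[\Sigma\le C\sum_{d=1}^k\chi\big(\sqrt{db}/2\big)+C\sum_{z\le\sqrt{kb}}\chi(z/2)\frac{(1+z/\sqrt b)^2}{\sqrt b}\sum_{d\ge\max(1,z^2/b)}d^{-3/2}.\]
The first sum is at most $\int_0^k\chi(\sqrt{tb}/2)\,dt=8J(\sqrt{kb}/2)$. The innermost sum is at most $C/(1+z/\sqrt b)$. So the terms with $z\le\sqrt b$ contribute at most $Cb^{-1/2}\sum_{z\le\sqrt b}\chi_\infty(z/2)=o(1)$. The other terms contribute at most $Cb^{-1}\sum_{z\le\sqrt{kb}}z\chi(z/2)\le CJ(\sqrt{kb}/2)$. Thus $\Sigma\le C\delta_n+o(1)$ by Lemma \ref{chi}. The lower bound follows from \eqref{jensen}, \eqref{kappa} and Lemma \ref{paths}(iii).

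\medskip
\textbf{Upper bound.} Let
\[E=\big\{U_{k-j}(a-T_j)\ge e^{-T_j-\sqrt{jb}}\text{ for }0<j<k\big\}.\]
By \eqref{cut}, $\mu(\Omega\setminus E)\le\sum_{j\ge1}e^{-\sqrt{jb}}\to0$. Fix $K\ge1$, and set $\chi_j=\chi\big((K+1)\sqrt{jb}\big)$ and $\Sigma'=\sum_{0<j\le k/2}\chi_j$. Consider the event
\[D=\Big\{\sum_{0<j\le k/2}\chi_j\ind_{\{T_j>K\sqrt{jb}\}}>\Sigma'/2\Big\}.\]
Lemma \ref{paths}(ii) and Markov's inequality give $\nu(\Omega^-\cap D)\le C/K$. We choose $K$, depending on $\varepsilon$, so that this is at most $\varepsilon\kappa_n$.

On $E\cap\{T_j\le K\sqrt{jb}\}$, the $j$th factor in the density of $\mu$ is at most $e^{-\chi_j}$. So this density is at most $e^{-\Sigma'/2}$ on $E\setminus D$. By Lemma \ref{paths}(iii) and (iv),
\begin{align*}
U_k(a)&\le e^{-\Sigma'/2}\nu(\Omega^-)+(1-e^{-\Sigma'/2})\nu(\Omega^-\cap D)+o(1)\\
&\le\kappa_n\big(\varepsilon+(1-\varepsilon)e^{-\Sigma'/2}\big)+o(1).
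\end{align*}
Finally, by monotonicity of $\chi$,
\[\Sigma'\ge\int_1^{\lfloor k/2\rfloor+1}\chi\big((K+1)\sqrt{tb}\big)dt\ge\frac2{(K+1)^2}\Big(J\big((K+1)\sqrt{kb/2}\big)-J\big((K+1)\sqrt b\big)\Big).\]
By Lemma \ref{chi}, the right side is at least $2c_\varepsilon\delta_n-o(1)$ for some $c_\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take any subsequence along which $\delta_n\to\delta\in[0,\infty]$ and $\Delta_n\to\Delta\in[-\infty,\infty]$. Along it, $U_k(a)/\kappa_n\to e^{-\theta\Delta}$. For finite $\Delta$ this follows from \eqref{profile} and \eqref{kappa}. For infinite $\Delta$ we use in addition the monotonicity of $U_k$. By Proposition \ref{main},
\[e^{-C\delta}\le e^{-\theta\Delta}\le\varepsilon+(1-\varepsilon)e^{-c_\varepsilon\delta}\qquad\text{for all }\varepsilon\in(0,1).\]
Hence $\Delta\ge0$. Moreover $\Delta=0$ exactly when $\delta=0$, and $\Delta=\infty$ exactly when $\delta=\infty$. This proves the assertions about $\Delta_n$.

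Since $\P(\cH_k\ne\emptyset)\to\P(Z_\infty>0)$, Theorem \ref{T1}(ii) shows that $M_n-m_n^*$ is tight given $\cH_k\ne\emptyset$. This gives the tightness criterion. In the non-lattice case, along the above subsequence, the process centred at $m_n$ converges to a Poisson point process with intensity $e^{-\theta\Delta}\frac{Z_\infty}{\sqrt{2\pi\sigma^2}}e^{-\theta x}dx$. As $\P(0<Z_\infty<\infty)>0$, this is the announced law if and only if $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The variable $b^{-1}(L\wedge b)(L^2\wedge kb)$ is at most $L^3/b$, so it tends to $0$ pointwise. It is always at most $L^2$. In the setting of (ii) it is also at most $b^{-1}L^{1+2\alpha}(kb)^{1-\alpha}\le CL^{1+2\alpha}$. Both sufficiency statements follow by dominated convergence.

Suppose that $\E(Z_1L^2)=\infty$. For fixed $b$, the right side of \eqref{delta} tends to infinity with $k$. We can therefore take $b_n=n$ and $k_n$ so large that $\delta_n\to\infty$.

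Finally, let $0<\alpha<1$, so that $p>1$. Take a supercritical offspring law with $\P(Z_1=j)\asymp j^{-2}(\log j)^{-p-1}$ for $j\ge2$. Then $\E(Z_1;L>t)\asymp t^{-p}$ for $t\ge1$, and $\E(Z_1L^q)<\infty$ for all $0\le q<p$. However,
\[\delta_n\ge k\,\big(\sqrt{kb}\wedge b\big)\,\E\big(Z_1;L>\sqrt{kb}\big)\ge c\,n^{\alpha+\min(1/2,\,1-\alpha)-p/2}=c,\]
so $\Delta_n$ does not tend to $0$.
\end{proof}

\end{document}
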